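\documentclass[11pt,letterpaper]{article}
\usepackage{charter}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[sort&compress,numbers]{natbib}
\usepackage[lmargin=31mm,rmargin=31mm,tmargin=28mm,bmargin=28mm,footskip=10mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\dn}[1]{\ensuremath{\textup{\textsf{dn}}(#1)}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Oh}{\mathcal{O}}

\title{\MakeUppercase{Distinct Distances in Drawings of Graphs of Bounded Degree and Treewidth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{distance-number} of a graph is the least $d$ such that the graph has a straight-line drawing in the plane whose edges have only $d$ different lengths. Carmi, Dujmovi\'c, Morin and Wood proved that $n$-vertex graphs with maximum degree $\Delta$ and treewidth $k$ have distance-number in $\Oh(\Delta^4k^3\log n)$. We give a short self-contained proof of this theorem, in which the position of each vertex is given by an explicit formula. The proof yields the stronger bound $\Oh(\Delta^2k^2)$. In particular, the dependence on $n$ disappears, as conjectured by Bakhajian and Feldheim.
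\end{abstract}

\section{Introduction}

This paper is about drawing tree-like graphs\footnote{All graphs here are finite and simple. For a set $C$ of vertices in a graph $H$, we write $H[C]$ for the subgraph induced by $C$, and $N_H(C)$ for the set of vertices outside $C$ that have a neighbour in $C$. Let $[m]:=\{1,\dots,m\}$. The plane is identified with $\mathbb{C}$.} with few edge-lengths. In a \emph{drawing} of a graph $G$, the vertices are distinct points in the plane, each edge is the segment between its two ends, and no edge passes through a vertex other than its ends. Edges are allowed to cross. The \emph{distance-number} $\dn{G}$ is the least integer $d$ for which some drawing of $G$ has only $d$ edge-lengths.

\subsection{Background and Motivation}

\citet{CDMW08} introduced the distance-number as a graph-theoretic relative of the distinct distances problem of \citet{Erdos46}. They showed that it is unbounded for graphs of maximum degree $5$, and also for graphs of treewidth $2$. We do not revisit these lower bounds. Our subject is their main upper bound, which applies when both parameters are restricted.

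\begin{thm}[\citep{CDMW08}]\label{thm:old}
If an $n$-vertex graph $G$ has maximum degree $\Delta$ and treewidth $k$, then
$$\dn{G}\in\Oh(\Delta^4k^3\log n)\enspace.$$
\end{thm}

The proof in \citep{CDMW08} combines four earlier results. First, $V(G)$ can be partitioned into sets of size $\Oh(k\Delta)$ that are adjacent in the pattern of a tree $T$ \citep{DO95,Wood09}. This is called a \emph{tree-partition}. Second, $T$ has logarithmic pathwidth \citep{Scheffler89}. Third, a tree of small degree and small pathwidth can be drawn with few slopes and few lengths \citep{DSW07}. Fourth, the nodes in such a drawing can be replaced by small regular polygons to give a drawing of $G$ \citep{DSW07}. The improved tree-partitions of \citet{DW22} and \citet{DKKW26} reduce the bound to $\Oh(\Delta^3k^2\log n)$, by the same route.

For outerplanar graphs, the logarithm is known to be unnecessary. \citet{AF15} proved that three lengths suffice if edges may pass through vertices, and \citet{BF23} proved that thirteen suffice for drawings as defined above. The latter authors conjectured that $\dn{G}$ is always bounded by a function of the maximum degree and treewidth of $G$ (Conjecture~1 in the arXiv version of \citep{BF23}).

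\subsection{Our Results}

We prove the following strengthening of Theorem~\ref{thm:old}, which confirms this conjecture.

\begin{thm}\label{thm:main}
If a graph $G$ has maximum degree $\Delta\geq1$ and treewidth $k$, then
$$\dn{G}\leq 100\,(k+1)^2\Delta^2+5\,(k+1)\Delta\enspace.$$
\end{thm}

The proof uses neither pathwidth nor slopes. Each part of a tree-partition is still placed on a regular polygon, but the polygons are turned through a fixed angle from each level of the tree to the next. One formula then replaces the last three of the four steps above (Section~\ref{sec:Drawing}). We also prove the first step, directly from the definition of treewidth (Section~\ref{sec:Treewidth}), so that no result about graphs or drawings is assumed.

Several ingredients have earlier sources. The use of regular polygons for the parts is due to \citet{DSW07}. Placing vertices at polynomials in generic complex numbers of modulus $1$ is the method of \citet{AF15}, which is also used in \citep{BF23}. The fact that a translation and a transcendental rotation send a point to different places under different sequences of moves underlies the paradoxical set of \citet{MS14}. The tree-partition theorem in Section~\ref{sec:Treewidth} is known, and only the presentation is ours. The new point is Lemma~\ref{lem:draw}, which draws any tree-partition of bounded width and degree with a bounded number of lengths.

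\section{Drawing a Tree-Partition}\label{sec:Drawing}

This section contains all of the geometry. It is convenient to name each node of a rooted tree by the word that describes the path to it from the root. An \emph{$m$-addressing} of a graph assigns to each vertex a finite (possibly empty) word over the alphabet $[m]$, called its \emph{address}, such that:
\begin{itemize}
\item no word is the address of more than $m$ vertices, and
\item for each edge, either the two ends have the same address, or one address is obtained from the other by appending a single letter.
\end{itemize}
Thus an $m$-addressing is a tree-partition with parts of size at most $m$, in which each node has at most $m$ children.

\begin{lem}\label{lem:draw}
If a graph $G$ has an $m$-addressing, then
$$\dn{G}\leq m^2+\floor{\frac{m}{2}}\enspace.$$
\end{lem}

\begin{proof}
Give each vertex $v$ a label $\ell(v)\in[m]$, so that vertices with the same address have different labels. Let $\omega:=\exp(2\pi \mathrm{i}/m)$. Fix a transcendental number $\lambda$ with $|\lambda|=1$, which exists since the unit circle is uncountable. For a vertex $v$ with address $a_0a_1\dots a_{t-1}$, define its \emph{centre} and its \emph{direction} by
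$$c(v):=\sum_{j=0}^{t-1}\omega^{a_j}\lambda^j
\qquad\text{and}\qquad
d(v):=\omega^{\ell(v)}\lambda^t\enspace.$$
Place $v$ at the point
$$p(v):=c(v)+z\,d(v)\enspace,$$
where $z\in\mathbb{C}$ is the same for all vertices, and is chosen below.

First we count the edge-lengths. Let $vw$ be an edge. If $v$ and $w$ have the same address, then
$$|p(w)-p(v)|=|z|\cdot\big|1-\omega^{\ell(w)-\ell(v)}\big|\enspace,$$
which takes at most $\floor{m/2}$ values. Otherwise, say the address of $v$ has length $t$, and appending the letter $a$ gives the address of $w$. Then
$$p(w)-p(v)=\omega^a\lambda^t\,\big(1+z\lambda\,\omega^{\ell(w)-a}-z\,\omega^{\ell(v)-a}\big)\enspace.$$
The factor $\omega^a\lambda^t$ has modulus $1$, and the other factor takes at most $m^2$ values. So for every $z$ there are at most $m^2+\floor{m/2}$ edge-lengths.

It remains to choose $z$ so that $p$ is a drawing. Distinct polynomials with algebraic coefficients take distinct values at $\lambda$. Hence $c(v)$ determines the address of $v$, while $d(v)$ determines both the length of that address and the label $\ell(v)$. It follows that:
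\begin{itemize}
\item[(a)] distinct vertices have distinct centres or distinct directions, and
\item[(b)] adjacent vertices have distinct directions.
\end{itemize}

Let $vw$ be an edge and let $u$ be a third vertex. We claim that for some $z$, the points $p(u),p(v),p(w)$ are not collinear. If $d(u),d(v),d(w)$ are distinct, then they are not collinear, since they lie on the unit circle. As $|z|\to\infty$, the points $p(u)/z$, $p(v)/z$, $p(w)/z$ converge to them, so every $z$ of large modulus works. Otherwise, by (b) and symmetry, we may assume that $d(u)=d(v)\neq d(w)$. Then $p(u)-p(v)=c(u)-c(v)$ does not depend on $z$, and is non-zero by (a). On the other hand,
$$p(w)-p(v)=c(w)-c(v)+z\,\big(d(w)-d(v)\big)$$
takes every complex value as $z$ varies. This proves the claim.

Write $z=x+\mathrm{i}y$. By the claim, for each edge $vw$ and third vertex $u$, the signed area of the triangle $p(u)p(v)p(w)$ is a non-zero real polynomial in $x$ and $y$. By (a), so is $|p(u)-p(v)|^2$ for each pair of distinct vertices $u$ and $v$. The product of these finitely many polynomials is non-zero at some point $(x,y)$. For the corresponding $z$, the vertices are at distinct points, and no edge passes through a vertex other than its ends.
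\end{proof}

The rotation by $\lambda$ is what removes the logarithm. To see this, consider a drawing of the complete binary tree of height $h$ with $s$ slopes and $r$ lengths. Its edges determine at most $q:=2sr$ vectors. Each leaf differs from the root by a sum of $h$ of these vectors, so $2^h\leq\binom{h+q-1}{h}$, and hence $sr\in\Omega(h)$. Thus the trees used in an argument that bounds both slopes and lengths can force a logarithmic factor. In Lemma~\ref{lem:draw} the number of slopes is unrestricted.

\section{Addresses from Degree and Treewidth}\label{sec:Treewidth}

This section constructs the required addressing. A \emph{tree-decomposition} of a graph $H$ consists of a tree and a \emph{bag} $B_x\subseteq V(H)$ for each node $x$, such that the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} of $H$ is the least $k$ such that $H$ has a tree-decomposition with at most $k+1$ vertices in each bag. Deleting vertices does not increase the treewidth. We may always take the tree to be rooted with at most two children per node, since a node with more children can be replaced by a path of nodes with the same bag, each receiving one of the children.

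The next lemma is a version of the theorem that an anonymous referee contributed to the paper of \citet{DO95}; see \citep{Wood09,DW22,DKKW26} for better constants.

\begin{lem}[\citep{DO95,DW22,DKKW26}]\label{lem:address}
Every graph with maximum degree $\Delta\geq1$ and treewidth $k$ has an $m$-addressing, where $m:=10(k+1)\Delta$.
\end{lem}

Our proof has the same outline as the one in \citep{DKKW26}. It repeatedly applies the following separator lemma, similar forms of which appear in \citep{Bodlaender99,DKKW26}.

\begin{lem}\label{lem:split}
Let $b$ and $r$ be positive integers, let $H$ be a graph with treewidth less than $b$, and let $S\subseteq V(H)$ with $|S|\leq rb$. Then $V(H)$ is the disjoint union of (possibly empty) sets $X,C_1,\dots,C_r$ such that $S\subseteq X$ and $|X|\leq2|S|$, and for each $i\in[r]$,
$$N_H(C_i)\subseteq X\qquad\text{and}\qquad|N_H(C_i)|\leq5b\enspace.$$
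\end{lem}

\begin{proof}
We use induction on $r$. If $|S|\leq2b$, which includes the case $r=1$, then take $X:=S$ and $C_1:=V(H)\setminus S$, and leave the other sets empty. Now assume that $|S|>2b$.

Take a rooted tree-decomposition of $H$ with bags of size at most $b$ and at most two children per node. For a node $x$, let $U_x$ be the union of the bags of $x$ and its descendants. Choose a deepest node $x$ with $|S\cap U_x|>2b$; the root is a candidate. Let $B:=B_x$ and $U:=U_x$ and $W:=U\setminus B$. A vertex of $W$ appears only in bags below $x$, so all its neighbours are in $U$. Since $|S\cap U_y|\leq 2b$ for each child $y$ of $x$, the set $Y:=B\cup(S\cap U)$ has size at most $b+2b+2b=5b$.

Let $S':=(S\setminus U)\cup B$. Then $|S'|\leq|S|-|S\cap U|+b\leq(r-1)b$. By induction applied to $H-W$ and $S'$, we obtain sets $X',C_1,\dots,C_{r-1}$. Define
$$X:=X'\cup(S\cap U)\qquad\text{and}\qquad C_r:=W\setminus S\enspace.$$
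Since $S'\subseteq X'$, the sets $X,C_1,\dots,C_r$ partition $V(H)$, and $X$ contains both $S$ and $Y$. Moreover,
$$|X|\leq2|S'|+|S\cap U|\leq2|S|-|S\cap U|+2b\leq2|S|\enspace.$$
The set $C_r$ is as required, since $N_H(C_r)\subseteq U\setminus C_r=Y$. For $i<r$, the set $C_i$ avoids $U$ and so has no neighbour in $W$. Thus $N_H(C_i)=N_{H-W}(C_i)$, which is a subset of $X'$ of size at most $5b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:address}]
Let $b:=k+1$ and $r:=5\Delta$, so that $m=2rb$. We prove the following statement by induction on $|V(H)|$: for every induced subgraph $H$ of the given graph and every $S\subseteq V(H)$ with $|S|\leq rb$, there is an $m$-addressing of $H$ in which each vertex of $S$ has the empty address.

This is trivial if $H$ has no vertices. Otherwise, by adding a vertex to $S$ if necessary, we may assume that $S\neq\emptyset$. Let $X,C_1,\dots,C_r$ be given by Lemma~\ref{lem:split}. Then $1\leq|X|\leq m$. Let $S_i$ be the set of vertices in $C_i$ with a neighbour in $X$. Then $|S_i|\leq\Delta\,|N_H(C_i)|\leq5b\Delta=rb$. By induction, $H[C_i]$ has an $m$-addressing in which each vertex of $S_i$ has the empty address. Insert the letter $i$ at the front of every address in $C_i$, and give the vertices of $X$ the empty address.

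No word is used more than $m$ times. Each edge of $H$ lies within $X$, lies within some $C_i$, or joins $X$ to some $S_i$. In the last case, the addresses of its ends are the empty word and the one-letter word $i$. Hence we have the desired $m$-addressing.
\end{proof}

The main result now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:address}, $G$ has an $m$-addressing with $m=10(k+1)\Delta$. By Lemma~\ref{lem:draw}, $\dn{G}\leq m^2+\frac{m}{2}=100(k+1)^2\Delta^2+5(k+1)\Delta$.
\end{proof}

Since treewidth is at most pathwidth, this also settles one of the cases listed as open in \citep{CDMW08}.

\begin{cor}
Graphs of bounded degree and bounded pathwidth have bounded distance-number.
\end{cor}

\section{Open Problems}

We finish with three questions suggested by Theorem~\ref{thm:main}.

\begin{itemize}
\item What is the correct dependence on $\Delta$ and $k$? The graph $K_{2,\Delta}$ has treewidth at most $2$ and distance-number $\Theta(\sqrt{\Delta})$, while $K_{k+1}$ has treewidth and maximum degree $k$ and distance-number $\Theta(k)$; see \citep{CDMW08}. Is $\dn{G}\in\Oh(\Delta k)$?

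\item Outerplanar graphs have bounded distance-number with no restriction on the degree \citep{BF23}. Is $\dn{G}$ bounded by a function of $k$ and $t$ for graphs of treewidth $k$ with no $K_{2,t}$ subgraph? This would generalise both that result and Theorem~\ref{thm:main}, apart from the constants.

\item Planar graphs of bounded degree can have large treewidth, so Theorem~\ref{thm:main} gives no constant bound for them. Is their distance-number bounded?
\end{itemize}

\end{document}
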